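\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of an incidence estimate for tubes]{A short proof of the Fu--Gan--Ren incidence estimate for tubes in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Szemer\'edi--Trotter type theorem of Fu, Gan and Ren for spaced tubes and balls. It consists of one pair count and one second moment, with no induction and no Fourier transform, and it reduces the loss $\de^{-\e}$ to a single logarithm. We also derive their Furstenberg type estimate from H\"older's inequality.
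\end{abstract}

\maketitle

\section{Introduction}

\subsection{Incidence estimate}
By the Szemer\'edi--Trotter theorem \cite{ST}, a set of $n$ points in the plane determines $O(n^2r^{-3}+nr^{-1})$ lines that contain at least $r\ge2$ of the points. This fails when points are thickened to $\de$-balls (discs of radius $\de$) and lines to $\de$-tubes ($1\times\de$ rectangles). Guth, Solomon and Wang \cite{GSW} showed that an analogue survives under strong spacing assumptions. Fu, Gan and Ren \cite{FGR} extended their result to a two-parameter family of spacing conditions. The purpose of this paper is to give a short proof of that extension.

We use the terminology of \cite{FGR}.

\begin{definition}[Rich balls and rich tubes]
A family of $\de$-balls, or of $\de$-tubes, is \emph{essentially distinct} if no two members share more than half of their area. Fix a maximal such family of balls and one of tubes. For a set $\T$ of tubes, $B_r(\T)$ consists of the balls in the fixed family that meet more than $r$ members of $\T$. For a set $\B$ of balls, $T_r(\B)$ consists of the tubes in the fixed family that meet more than $r$ members of $\B$.
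\end{definition}

In the following theorems $1\le W\le X\le\de^{-1}$, $C$ is a large constant, and
\[
\Lambda:=\log_2(2X/W)\ge 1.
\]

\begin{theorem}\label{thm1}
Let $\T$ be a family of essentially distinct $\de$-tubes in $[0,1]^2$. Suppose that the members of $\T$ lying in any one $W^{-1}$-tube have $X^{-1}$-separated directions. If $r\ge\max(C\de WX,1)$, then
\begin{equation}\label{tubebound}
|B_r(\T)|\lesssim |\T|\,WX\, r^{-2}\big(r^{-1}+\Lambda W^{-1}\big).
\end{equation}
\end{theorem}

Positions can be separated instead of directions.

\begin{theorem}\label{thm2}
Let $\ell_0$ be a line meeting $[0,1]^2$, and let $\T$ be a family of essentially distinct $\de$-tubes in $[0,1]^2$, all at angle at least $\pi/4$ to $\ell_0$. Suppose that the members of $\T$ lying in any one $W^{-1}$-tube at angle at least $\pi/4$ to $\ell_0$ cross $\ell_0$ at $X^{-1}$-separated points. Then \eqref{tubebound} holds for $r\ge\max(C\de WX,1)$.
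\end{theorem}

In the third version the spacing condition is on the balls.

\begin{theorem}\label{thm3}
Let $\B$ be a set of $\de$-balls centered in $[0,1]^2$, with at most one center in each cell of a grid of $W^{-1}\times X^{-1}$ rectangles. Let $r\ge\max(C\de WX,1)$. If $r<4$, assume also that the centers are $\gtrsim X^{-1}$ apart. Then
\[
|T_r(\B)|\lesssim |\B|\,WX\, r^{-2}\big(r^{-1}+\Lambda W^{-1}\big).
\]
\end{theorem}

\begin{remark}
Theorems 1--3 of \cite{FGR} assume $r>\max(\de^{1-2\e}WX,1)$ and have $C_\e\de^{-\e}(r^{-1}+W^{-1})$ as the last factor. They follow from the statements above, because $\Lambda\lesssim_\e\de^{-\e}$, and because $\de^{-2\e}\ge C$ except in the trivial case $\de\gtrsim_\e1$. When $X=W$, the setting of \cite[Theorem 1.1]{GSW}, we lose only a constant.

The separation required for $r<4$ in Theorem \ref{thm3} is implicit in \cite{FGR}, whose base case sums only over distances at least $X^{-1}$. Without it the statement is false; see Section \ref{egsec}.
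\end{remark}

The proof in \cite{FGR} rests on the Fourier-analytic high-low proposition of \cite{GSW}. It uses two inductions on scales, one of them adapted from \cite{DGW}, and several rounds of pigeonholing. Bradshaw \cite{Bradshaw} gave another inductive proof for $X=W$.

Our plan is to thicken the tubes to a single width $\rho$, to control thin tubes by counting pairs of points in thick ones, and to control thick tubes by an $L^2$ estimate. This plan is not new. Thickening and pair counting handle small $r$ in \cite[Section 4.1]{GSW}. Thickening combined with the Fourier method is the route taken by Ren and Wang for semi-well-spaced sets \cite[Sections 4--5]{RW}, and by Guth in his lecture on the well-spaced case \cite[Section 24.1]{Guth}. These are the arguments closest to ours. We simplify both steps of the plan.

The difficulty in the pair count is that two nearby points lie in many tubes. The usual remedy is a two-ends or transversality reduction, with pigeonholing and rescaling. We count instead the pairs that are far apart \emph{in their order along a rich tube}, whatever their distance $d$. Such a pair lies in $O(1/d)$ thin tubes and in about $1/d$ thick tubes. Every one of these thick tubes is rich, since it contains the points between the two. Thus $d$ cancels and no reduction is needed (Lemma \ref{pairs}).

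For the $L^2$ estimate we use differences of normalized strips, an idea from Roth's work on the Heilbronn problem \cite{Roth}. Its relation to the high-low method is explained by Cohen, Pohoata and Zakharov \cite{CPZ}. In our setting the inner product of two such differences is a one-variable integral, which we bound directly (Lemma \ref{moment}). The same two lemmas cover all values of $W$, $X$ and $r$.

\subsection{Furstenberg set problem}
The second result of \cite{FGR} is an evenly spaced case of the Furstenberg set problem discussed by Wolff \cite{Wolff}. The full problem has since been solved by Ren and Wang \cite{RW}, by a much longer argument which we do not use. The evenly spaced case also has a short proof by pair counting.

\begin{theorem}\label{thm4}
Fix $\alpha\in(0,1)$, and let $\T$ be as in Theorem \ref{thm1} with $|\T|\sim WX$. For each $T\in\T$, let $Y(T)$ be a set of $\sim\de^{-\alpha}$ many $\de$-balls that meet $T$ and are $\gtrsim\de^\alpha$ apart. Then $\B=\bigcup_TY(T)$ satisfies
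\[
|\B|\gtrsim \frac1{\log_2(2/\de)}\min\big(\de^{-\alpha-1},\ \de^{-\frac32\alpha}(WX)^{\frac12},\ \de^{-\alpha}WX\big).
\]
\end{theorem}

The proof in \cite{FGR} uses the crossing number inequality and loses $3.5$ powers of the logarithm.

\medskip

Section \ref{egsec} contains two examples, which are not needed for the proofs. Section \ref{dualsec} restates Theorems \ref{thm1}--\ref{thm3} as one proposition about points and lines, and Section \ref{proofsec} proves it. Theorem \ref{thm4} is proved in Section \ref{fursec}.

\medskip

\noindent{\bf Notation.} The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on the constants implicit in the hypotheses, and on $\alpha$ in Theorem \ref{thm4}. The letter $c$ denotes a small constant. The \emph{core} of a tube is the line containing its long axis. As in \cite[Section 3]{FGR}, the spacing conditions are read in terms of cores: a tube counts as lying in the $W^{-1}$-tube around a line whenever the direction and position of its core are within $c/W$ of those of the line.

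\section{Sharp examples}\label{egsec}
Examples showing that the powers of $r$, $W$ and $X$ are optimal are given in \cite[Section 2]{FGR}. We only explain the two features of our statements that do not appear there.

\subsection{The logarithm}
Take $W=1$ and $X=\de^{-1}$ with $\de$ small. Keich's version of the Besicovitch construction \cite{Keich} gives a set $\T$ of $\sim\de^{-1}$ tubes with $10\de$-separated directions, such that the $2\de$-neighborhood of their union has area $\lesssim1/\Lambda$. There are $\sim\de^{-2}$ incidences, shared among $\lesssim\de^{-2}/\Lambda$ balls. So half of the incidences come from balls meeting more than $r_0=c\Lambda$ tubes. If \eqref{tubebound} held with some $A\ge1$ in place of $\Lambda$, we would get
\[
\de^{-2}\lesssim\sum_{j\ge0}2^jr_0\,|B_{2^jr_0}(\T)|\lesssim\de^{-2}A/\Lambda .
\]
Hence $A\gtrsim\Lambda$ in this case.

\subsection{Small values of $r$}
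Take $W=X=2$ and the four $\de$-balls centered at $(\frac12\pm\de,\frac12\pm\de)$, one in each cell. Every $\de$-tube centered at $(\frac12,\frac12)$ meets all four, and there are $\sim\de^{-1}$ essentially distinct such tubes. So for $r<4$, Theorem \ref{thm3} fails without separation, even if a loss of $\de^{-\e}$ is allowed.

\section{Tube-ball duality}\label{dualsec}

\subsection{Points and lines}
We give the line $\{z:z\cdot e_\theta=t\}$, where $e_\theta=(\cos\theta,\sin\theta)$, the parameters $(\theta,t)\in(-\frac\pi2,\frac\pi2]\times\R$.

\begin{definition}[Spaced points and sparse lines]\label{spaced}
A set $P$ in a disc of radius $O(1)$ about the origin is \emph{$(W,X)$-spaced} if
\begin{enumerate}
\item[(a)] distinct points of $P$ are $\gtrsim X^{-1}$ apart;
\item[(b)] for every $s>0$, each disc of radius $s$ contains $\lesssim(1+sW)(1+sX)$ points of $P$.
\end{enumerate}
A family of lines, possibly with repetitions, is \emph{$\de$-sparse} if each $\de\times\de$ square contains the parameters of $O(1)$ of its members.
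\end{definition}

Condition (b) holds whenever $P$ has $O(1)$ points in each cell of a grid of $W^{-1}\times X^{-1}$ rectangles.

\begin{prop}\label{core}
Let $1\le W\le X\le3\de^{-1}$, let $P$ be $(W,X)$-spaced, and let $\cL$ be $\de$-sparse. Suppose that each line of $\cL$ passes within $\de$ of at least $r$ points of $P$, where $r\ge\max(2,C_1\de WX)$ for a large constant $C_1$. Then
\[
|\cL|\lesssim|P|\,r^{-2}\Big(\frac{WX}r+X\Lambda\Big).
\]
\end{prop}

\subsection{Duality}\label{duality}
We use the duality of \cite[Section 3]{FGR}. Consider tubes in a bounded region that make an angle at most $\pi/3$ with the $y$-axis. The core of such a tube $T$ is a line $x=u+vy$ with $|v|\le\sqrt3$ and $|u|\lesssim1$. We send $T$ to the point $p_T=(u,v)$, and the ball centered at $(x,y)$ to the line $\{(u,v):u+vy=x\}$. If the ball meets $T$, then
\[
|x-u-vy|\le\tfrac32\de\sqrt{1+v^2}\le3\de,
\]
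so the line passes within $3\de$ of $p_T$. The parameters of this line are $\theta=\arctan y$ and $t=x\cos\theta$, and the map $(x,y)\mapsto(\theta,t)$ is bi-Lipschitz on bounded sets. Hence essentially distinct balls in a bounded region give a $\de$-sparse family.

Under the hypothesis of Theorem \ref{thm1}, two points $p_T,p_{T'}$ within $c/W$ of each other have $v$-coordinates at least $1/X$ apart. Under that of Theorem \ref{thm2}, with $\ell_0$ as the $x$-axis, the same holds for the $u$-coordinates. In either case each translate of a fixed $cW^{-1}\times cX^{-1}$ rectangle contains at most one of the points. Hence $\{p_T\}$ is $(W,X)$-spaced.

\subsection{Deduction of the theorems}\label{deduction}
In each case we apply Proposition \ref{core} with $3\de$ in place of $\de$ and with $r'=\max(2,r/4)$ in place of $r$. This is allowed if $C=12C_1$.

\emph{Theorem \ref{thm2}.} Take $\ell_0$ as the $x$-axis, with the origin in the square. A ball meeting more than $r\ge1$ tubes meets at least $r'$, so the proposition applies to the dual configuration.

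\emph{Theorem \ref{thm1}.} Split the directions into three arcs of length $\pi/3$, and let $\T_k$ consist of the tubes whose direction is not in the $k$th arc. After a rotation, Section \ref{duality} applies to $\T_k$. Each tube belongs to two of the three families. So a ball meeting $n>r\ge 1$ tubes meets at least $\lceil2n/3\rceil\ge r'$ tubes of some $\T_k$. Apply the proposition to the dual of each $\T_k$ and add.

\emph{Theorem \ref{thm3}.} The cores of the tubes in $T_r(\B)$ are $\de$-sparse. Indeed, these tubes lie in a bounded region, and two of them share more than half of their area if their parameters differ by at most $c\de$ and their positions along their cores differ by at most $c$. If $r<4$, let $P$ be the set of centers of $\B$. If $r\ge4$, split the centers into four classes by the parities of the row and column of their cell. Each class is $X^{-1}$-separated, hence $(W,X)$-spaced. A tube of $T_r(\B)$ meets more than $r/4\ge1$ balls from some class, and therefore at least $r'$. Apply the proposition to each class and add.

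\section{Proof of Proposition \ref{core}}\label{proofsec}
We equip the space of lines with the measure $d\ell=d\theta\,dt$, and write
\[
N_w(\ell):=\#\{p\in P:\dist(p,\ell)\le w\}.
\]
Let $f$ be an even, bounded function of compact support, and let $|p-q|=d$. Since $\dist(p,\ell)=|t-p\cdot e_\theta|$, integrating in $t$ and then shifting $\theta$ gives
\begin{equation}\label{conv}
\int f(\dist(p,\ell))\,f(\dist(q,\ell))\,d\ell=\int_{-\pi/2}^{\pi/2}(f*f)(d\sin\theta)\,d\theta .
\end{equation}
We will use this together with
\begin{equation}\label{angle}
\big|\{\theta\in(-\tfrac\pi2,\tfrac\pi2]:d\,|\sin\theta|\le s\}\big|\sim\min(1,s/d).
\end{equation}

We also record two sums. By Definition \ref{spaced}, the number of points of $P$ at distance $\sim s$ from $p\in P$ is zero for $s<c/X$, is $\lesssim sX$ for $s\le1/W$, and is $\lesssim s^2WX$ for $s\ge1/W$. There are $O(\Lambda)$ dyadic values of $s$ between $c/X$ and $1/W$. So for every $D>0$,
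\begin{equation}\label{sums}
\sum_{\substack{q\in P\\0<|p-q|\le D}}\frac1{|p-q|}\lesssim X\Lambda+DWX,
\qquad
\sum_{\substack{q\in P\\|p-q|\ge1/W}}\frac1{|p-q|^3}\lesssim W^2X .
\end{equation}

\subsection{Two lemmas}
The first lemma passes from width $\de$ to a larger width $\rho$.

\begin{lemma}\label{pairs}
In the setting of Proposition \ref{core}, if $\de\le\rho\le3/X$, then
\[
r^2|\cL|\lesssim\rho^{-2}\int_{\{N_{3\rho}\ge r/2\}}N_{3\rho}^2\,d\ell .
\]
\end{lemma}

\begin{proof}
Call an ordered pair $(p,q)$ of distinct points of $P$ \emph{good} if at least $r/2$ points of $P$ lie within $2\de$ of the segment $[p,q]$.

Let $\ell\in\cL$. List the $n\ge r\ge2$ points of $P$ within $\de$ of $\ell$ as $p_1,\dots,p_n$, in the order of their projections to $\ell$. If $i\le k\le j$, then some point of $[p_i,p_j]$ has the same projection as $p_k$, and so lies within $2\de$ of $p_k$. Thus $(p_i,p_j)$ is good whenever $j-i\ge n/2$. There are at least $(n^2-1)/8\gtrsim r^2$ such pairs.

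Now fix a good pair $(p,q)$ and put $d=|p-q|$, so that $\rho\lesssim d\lesssim1$. A line within $\de$ of both points satisfies $|(p-q)\cdot e_\theta|\le2\de$ and $|t-p\cdot e_\theta|\le\de$. The first condition confines $\theta$ to at most two intervals of length $\lesssim\de/d$. So the parameters of these lines are covered by $O(1/d)$ squares of side $\de$, and $O(1/d)$ of the lines belong to $\cL$. Double counting gives
\begin{equation}\label{thin}
r^2|\cL|\lesssim\sum_{(p,q)\text{ good}}\frac1{|p-q|}.
\end{equation}

On the other hand, by \eqref{conv} with $f=\one_{[-\rho,\rho]}$ and \eqref{angle}, the lines within $\rho$ of both $p$ and $q$ have measure $\gtrsim\rho^2/d$. By convexity, each of them is within $\rho$ of every point of $[p,q]$. As the pair is good, each of them has $N_{3\rho}\ge r/2$. A given line $\ell$ arises in this way from at most $N_{3\rho}(\ell)^2$ pairs, so
\[
\sum_{(p,q)\text{ good}}\frac{\rho^2}{|p-q|}\lesssim\int_{\{N_{3\rho}\ge r/2\}}N_{3\rho}^2\,d\ell .
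\]
Together with \eqref{thin}, this proves the lemma.
\end{proof}

The second lemma bounds the integral, provided that the threshold is above the count $wWX$ expected from a full grid.

\begin{lemma}\label{moment}
Let $P$ be $(W,X)$-spaced. There is a constant $C_0$ such that for $0<w\le9/W$,
\[
w^{-2}\int_{\{N_w\ge C_0wWX\}}N_w^2\,d\ell\lesssim|P|\Big(\frac1w+X\Lambda\Big).
\]
\end{lemma}

\begin{proof}
Put $\sigma=9/W$, $\phi_s=s^{-1}\one_{[-s,s]}$ and $h=\phi_w-\phi_\sigma$. Consider
\[
H(\ell):=\sum_{p\in P}h(\dist(p,\ell))=\frac{N_w(\ell)}w-\frac{N_\sigma(\ell)}\sigma .
\]
The points counted by $N_\sigma(\ell)$ lie in $O(W)$ discs of radius $1/W$, each containing $O(X/W)$ points of $P$. So we can choose $C_0$ with $N_\sigma/\sigma\le\frac12C_0WX$ everywhere. Then $H\ge N_w/(2w)$ on the domain of integration, and it suffices to bound $\int H^2$. By \eqref{conv},
\[
\int H^2\,d\ell=\sum_{p,q\in P}K(|p-q|),\qquad K(d):=\int_{-\pi/2}^{\pi/2}(h*h)(d\sin\theta)\,d\theta .
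\]

For $s'\le s$ we have $0\le\phi_s*\phi_{s'}\le2s^{-1}\one_{[-2s,2s]}$. Expanding $h*h$ and using \eqref{angle}, we get
\[
|K(d)|\lesssim\min(1/w,1/d).
\]
For $d\ge4\sigma$ there is cancellation. The function $h*h$ is supported in $[-2\sigma,2\sigma]$, has integral $0$, and has $L^1$ norm at most $16$. Substituting $\tau=d\sin\theta$, we find
\[
|K(d)|=\bigg|\int_{-2\sigma}^{2\sigma}(h*h)(\tau)\Big(\frac1{\sqrt{d^2-\tau^2}}-\frac1d\Big)\,d\tau\bigg|\lesssim\frac{\sigma^2}{d^3}.
\]
Therefore, by \eqref{sums}, each $p\in P$ satisfies
\[
\sum_{q\in P}|K(|p-q|)|\lesssim\frac1w+\sum_{0<|p-q|\le4\sigma}\frac1{|p-q|}+\sum_{|p-q|>4\sigma}\frac{\sigma^2}{|p-q|^3}\lesssim\frac1w+X\Lambda .
\]
Summing over $p$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{core}}
Let $C_1=6C_0$ and
\[
\rho=\min\Big(\frac r{C_1WX},\ \frac3X\Big).
\]
The hypotheses give $\rho\ge\de$. Moreover, $w=3\rho$ satisfies $w\le9/W$ and $C_0wWX\le r/2$. By Lemmas \ref{pairs} and \ref{moment},
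\[
r^2|\cL|\lesssim|P|\Big(\frac1\rho+X\Lambda\Big)\lesssim|P|\Big(\frac{WX}r+X\Lambda\Big).
\]
This proves Proposition \ref{core}, and with it Theorems \ref{thm1}--\ref{thm3}. \qed

\section{Proof of Theorem \ref{thm4}}\label{fursec}
We count pairs of balls inside the cells of a square grid. This is a standard way to prove Szemer\'edi--Trotter bounds for grid-like sets; see for example \cite{SoTa}. The bound \eqref{nQ} below is C\'ordoba's argument \cite{Cordoba}.

Write $\Delta=\de^\alpha$, $n=WX$ and $L=\log_2(2/\de)\ge\Lambda$. We may assume that $\de$ is small. We replace $\T$ by the largest family $\T_k$ from Section \ref{deduction} and rotate. Then $\{p_T\}$ is $(W,X)$-spaced, so \eqref{sums} applies to it.

\subsection{Pairs in a cell}
Tile the plane by squares $Q$ of side $A\Delta$. The $\sim1/\Delta$ centers of $Y(T)$ occupy $O(1+1/(A\Delta))$ squares, with $O_A(1)$ centers in each. Fix the constant $A$ so large that $\sim1/\Delta$ squares contain at least two of them. We say that $T$ \emph{uses} these squares. In each one we choose a pair $e(T,Q)$ of distinct balls of $Y(T)$ centered in $Q$.

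Let $b_Q$ be the number of balls of $\B$ centered in $Q$, and let $n_Q$ be the number of tubes using $Q$. Let $s_Q$ count the ordered pairs $(T,T')$ of tubes using $Q$ with $e(T,Q)=e(T',Q)$, including those with $T=T'$. Since $e(T,Q)$ takes at most $b_Q^2$ values, Cauchy--Schwarz gives $n_Q^2\le b_Q^2s_Q$. By H\"older's inequality,
\begin{equation}\label{holder}
\frac n\Delta\lesssim\sum_Qn_Q\le\sum_Qb_Q^{1/2}s_Q^{1/4}n_Q^{1/2}\le|\B|^{1/2}\Big(\sum_Qs_Q\Big)^{1/4}\Big(\sum_Qn_Q^2\Big)^{1/4}.
\end{equation}

\subsection{Pairs of tubes}
The terms with $T=T'$ contribute $\lesssim n/\Delta$ to each of the last two sums. Let $T\ne T'$, and put $d=|p_T-p_{T'}|\lesssim1$.

The points of a bounded region that lie within $w$ of both cores form a set of diameter $\lesssim w/d$. Indeed, such a point $(x,y)$ satisfies $|u-u'+(v-v')y|\lesssim w$, which forces $d\lesssim w+|v-v'|$. If $d\lesssim w$ there is nothing to prove. Otherwise $|v-v'|\gtrsim d$, and $y$ is confined to an interval of length $\lesssim w/d$.

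Taking $w\sim\Delta$, we see that $O(1/d)$ squares are used by both tubes. By \eqref{sums},
\begin{equation}\label{nQ}
\sum_Qn_Q^2\lesssim n\big(\Delta^{-1}+X\Lambda+n\big)\lesssim nL\big(\Delta^{-1}+n\big).
\end{equation}
Taking $w\sim\de$, we see that the balls of $Y(T)\cap Y(T')$ lie along a segment of length $\lesssim\de/d$. They are $\gtrsim\Delta$ apart. So $e(T,Q)=e(T',Q)$ is possible only when $d\lesssim\de/\Delta$, and then only for $O(\de/(d\Delta))$ squares. By \eqref{sums} and $\de X\le1$,
\begin{equation}\label{sQ}
\sum_Qs_Q\lesssim\frac n\Delta+\frac{n\de}\Delta\Big(X\Lambda+\frac{n\de}\Delta\Big)\lesssim\frac{nL}\Delta\Big(1+\frac{\de^2n}\Delta\Big).
\end{equation}

We insert \eqref{nQ} and \eqref{sQ} into \eqref{holder}. Since $\de\le\Delta$, the result is
\[
L^2|\B|^2\gtrsim\frac{n^2\Delta^{-3}}{\de^2n^2\Delta^{-1}+n+\Delta^{-1}}\gtrsim\min\big(\de^{-2}\Delta^{-2},\ n\Delta^{-3},\ n^2\Delta^{-2}\big).
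\]
Taking square roots gives Theorem \ref{thm4}. \qed

\begin{thebibliography}{99}

\bibitem{Bradshaw} P.~Bradshaw, \emph{An incidence result for well-spaced atoms in all dimensions}, arXiv:2009.11765.

\bibitem{CPZ} A.~Cohen, C.~Pohoata and D.~Zakharov, \emph{A new upper bound for the Heilbronn triangle problem}, arXiv:2305.18253.

\bibitem{Cordoba} A.~C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{DGW} C.~Demeter, L.~Guth and H.~Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. \textbf{30} (2020), 989--1062.

\bibitem{FGR} Y.~Fu, S.~Gan and K.~Ren, \emph{An incidence estimate and a Furstenberg type estimate for tubes in $\mathbb{R}^2$}, arXiv:2107.11937.

\bibitem{Guth} L.~Guth, \emph{Projection theory notes}, MIT OpenCourseWare 18.156, Spring 2025, Lecture 24.

\bibitem{GSW} L.~Guth, N.~Solomon and H.~Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

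\bibitem{Keich} U.~Keich, \emph{On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\mathbb{R}^2$}, Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem{RW} K.~Ren and H.~Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{Roth} K.~F.~Roth, \emph{On a problem of Heilbronn, II}, Proc. London Math. Soc. (3) \textbf{25} (1972), 193--212.

\bibitem{SoTa} J.~Solymosi and G.~Tardos, \emph{On the number of $k$-rich transformations}, in Computational Geometry (SCG'07), ACM, New York, 2007, 227--231.

\bibitem{ST} E.~Szemer\'edi and W.~T.~Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem{Wolff} T.~Wolff, \emph{Recent work connected with the Kakeya problem}, in Prospects in Mathematics, Amer. Math. Soc., Providence, 1999, 129--162.

\end{thebibliography}

\end{document}
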